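\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}

\newcommand{\cc}[1]{\mathcal{C}(#1)}
\newcommand{\Mod}[1]{\mathrm{Mod}(#1)}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Df}{\mathscr{D}}
\newcommand{\Ef}{\mathscr{E}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\Yf}{\mathscr{Y}}

\title{Exhausting the curve graph one pants decomposition at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hern\'andez Hern\'andez's theorem that the curve graph of an orientable surface of finite type is the union of the iterated rigid expansions of a finite set of curves. One argument covers all surfaces of complexity at least two, with or without punctures. It consists of a computation on the five-punctured sphere, which is then carried along paths of pants decompositions. For genus at least three we also recover the fact that Aramayona and Leininger's finite rigid set exhausts the curve graph.
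\end{abstract}

\section*{Introduction}

Let $S=S_{g,n}$ be a connected orientable surface of genus $g$ with $n$ punctures and empty boundary. Its curve graph $\cc{S}$, introduced by Harvey \cite{Harvey}, records which essential curves of $S$ are disjoint. By theorems of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo}, apart from a few small surfaces, all its automorphisms come from homeomorphisms.

Aramayona and Leininger \cite{AL1} found a finite subgraph $\X(S)$ that is already \emph{rigid}: its locally injective simplicial maps into $\cc{S}$ extend to automorphisms. In \cite{AL2} they exhausted $\cc{S}$ by finite rigid sets. One of their tools is now called \emph{rigid expansion}: add to a set $Y$ each curve that is the only curve disjoint from some subset of $Y$. Hern\'andez Hern\'andez showed that this operation alone suffices to reach every curve, and applied this to edge-preserving maps in \cite{JHH2}. Our purpose is to give a simpler proof of his theorem.

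\begin{Theo}\label{A}
Suppose that $3g-3+n\geq 2$. Then some finite subgraph of $\cc{S_{g,n}}$ has all of $\cc{S_{g,n}}$ as the union of its iterated rigid expansions.
\end{Theo}

The case $g\geq3$ is the main theorem of \cite{JHH1}, and the case $g\leq 2$ was added in \cite{JHH3}. Those proofs choose a set of curves and generators of the mapping class group, and then locate the image of each curve under each generator in some expansion. This takes many auxiliary curves, and separate arguments according to the genus and the presence of punctures. The recent work of Hern\'andez Hern\'andez and Hidber \cite{HH} on non-orientable surfaces follows the same plan.

We follow that plan only on $S_{0,5}$, where it can be done in a few lines (Section \ref{sec:sphere}). The computation shows that the links of any two disjoint curves of $S_{0,5}$ suffice to produce all its curves. On a general surface this has the following consequence (Section \ref{sec:general}). Once the expansions contain every curve that can replace a single curve of a pants decomposition $P$, they do the same for each pants decomposition that differs from $P$ in one curve. Any two pants decompositions are joined by such steps, and Theorem \ref{A} follows.

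Several ingredients are borrowed. Reducing a question about $\cc{S}$ to $S_{0,5}$ and $S_{1,2}$ is the strategy of Luo \cite{Luo}, who attributes the philosophy to Grothendieck. The fifteen curves used in Section \ref{sec:sphere} come from \cite{AL2}, and the fact that they exhaust $\cc{S_{0,5}}$ is proved in \cite[Section 2]{JHH3} by a case analysis. Lemma \ref{diag}, which replaces that analysis, is close to an argument with closed strings of Farey neighbours in \cite[Section 3]{AL2}. The main new step is Proposition \ref{spread}.

The proof of Theorem \ref{A} is complete at the end of Section \ref{sec:general}. In Section \ref{sec:rigid} we apply the same method to the explicit sets of \cite{JHH1}, and so obtain the other theorem of that paper as well.

\begin{Theo}\label{B}
If $g\geq 3$ and $n\geq0$, then the iterated rigid expansions of $\X(S_{g,n})$ exhaust $\cc{S_{g,n}}$.
\end{Theo}

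\section{Preliminaries}\label{sec:prelim}

Throughout, $S=S_{g,n}$ has \emph{complexity} $3g-3+n\geq2$. A \emph{curve} is an isotopy class of essential simple closed curves, and representatives are taken in minimal position. Two curves are \emph{disjoint} if they are distinct and have geometric intersection number zero. The graph $\cc{S}$ has the curves as vertices and the disjoint pairs as edges. A \emph{multicurve} is a set of pairwise disjoint curves, and a \emph{pants decomposition} is a maximal multicurve. A \emph{hole} of a subsurface is a puncture or a boundary component.

We identify a set of vertices of a graph $\Gamma$ with the subgraph it spans. For $B\subset\Gamma$, let $\lk(B)$ be the set of vertices adjacent to every element of $B$. Thus $\lk(B)\cap B=\varnothing$ and $\lk(\varnothing)=\Gamma$. If $\lk(B)=\{\beta\}$, we say that $B$ \emph{uniquely determines} $\beta$ and write $\beta=\langle B\rangle$. The \emph{rigid expansions} of $Y\subset\Gamma$, and their union, are
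\[
Y^0=Y,\qquad Y^{k+1}=Y^k\cup\{\beta:\beta=\langle B\rangle\text{ for some }B\subset Y^k\},\qquad Y^\omega=\bigcup_{k\geq0}Y^k.
\]
We say that $Y$ \emph{exhausts} $\Gamma$ if $Y^\omega=\Gamma$. Note that $h(Y^\omega)=h(Y)^\omega$ for each automorphism $h$ of $\Gamma$.

Call $Z\subset\Gamma$ \emph{saturated} if it contains every vertex uniquely determined by a finite subset of $Z$. If $Y$ is finite then so is each $Y^k$, and hence $Y^\omega$ is the smallest saturated set containing $Y$.

\begin{Lema}\label{local}
Let $Z\subset\cc{S}$ be saturated and let $Q\subset Z$ be a multicurve. If $Z$ contains a finite subset of $\lk(Q)$ that exhausts the graph $\lk(Q)$, then $\lk(Q)\subset Z$.
\end{Lema}

\begin{proof}
If $B$ uniquely determines $\beta$ in the graph $\lk(Q)$, then $B\cup Q$ uniquely determines $\beta$ in $\cc{S}$. So $Z\cap\lk(Q)$ is saturated in $\lk(Q)$.
\end{proof}

We use the following classical facts.
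\begin{enumerate}
\item[(F1)] Two distinct vertices of $\cc{S_{0,5}}$ have at most one common neighbour \cite[Lemma 4.3]{Luo}. (They fill the four-holed sphere cut off by any common neighbour.)
\item[(F2)] Place the punctures of $S_{0,5}$ on the equator. The half-twists along the five equatorial arcs generate the mapping class group $\Mod{S_{0,5}}$, and this group is transitive on curves and on ordered pairs of disjoint curves \cite[Sections 1.3 and 9.1]{FM}.
\item[(F3)] The graphs $\cc{S_{1,2}}$ and $\cc{S_{0,5}}$ are isomorphic \cite[Lemma 2.1]{Luo}.
\item[(F4)] Any two pants decompositions of $S$ are joined by a finite sequence of pants decompositions in which one curve changes at each step \cite{HT,Hatcher}.
\end{enumerate}
In (F4) we need no condition on how the old and new curves meet. In this form it follows from the connectivity of curve graphs: by induction on complexity, the pants decompositions containing a given curve can be joined to each other, and two disjoint curves lie in a common pants decomposition.

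\section{Five-punctured sphere case}\label{sec:sphere}

\subsection{Statement and proof of Theorem \ref{sphere}}

Let $p_i$, $i\in\mathbb{Z}/5$, be the punctures of $S_{0,5}$, in cyclic order on the equator. An embedded arc between two distinct punctures represents the curve that surrounds it. Arcs that are disjoint, endpoints included, represent disjoint curves. We define:
\begin{itemize}
\item the \emph{side} $\epsilon_i$, represented by the equatorial arc between $p_{i+2}$ and $p_{i+3}$;
\item the \emph{diagonals} $\delta_i^+$ and $\delta_i^-$, represented by the arcs from $p_{i-1}$ to $p_{i+1}$ through the northern and the southern hemisphere respectively.
\end{itemize}
Let $\Ef$ be the set of five sides and $\Df$ the set of ten diagonals. Comparing endpoints and hemispheres, we see that
\begin{equation}\label{disj}
\epsilon_i\text{ is disjoint from }\epsilon_{i+2},\ \epsilon_{i+3}\text{ and }\delta_i^{\pm},\qquad\qquad \delta_i^{\pm}\text{ is disjoint from }\delta_{i+1}^{\mp}.
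\end{equation}

\begin{Teo}\label{sphere}
Each of the two sets $X^{\pm}=\{\epsilon_0,\epsilon_2,\epsilon_3,\epsilon_4,\delta_0^{\pm}\}$ exhausts $\cc{S_{0,5}}$. Consequently, for any two disjoint curves $\alpha$ and $\beta$, there are five curves in $\lk(\alpha)\cup\lk(\beta)$ that exhaust $\cc{S_{0,5}}$.
\end{Teo}

The point is that, once the sides are present, any one diagonal gives all the others.

\begin{Lema}\label{diag}
For every $\delta\in\Df$ we have $(\Ef\cup\{\delta\})^\omega=(\Ef\cup\Df)^\omega$.
\end{Lema}

\begin{proof}[\textbf{Proof of Theorem \ref{sphere}}]
Put $Z=(\Ef\cup\Df)^\omega$, and let $h$ be the left or right half-twist along a side $\epsilon_j$. It fixes $\epsilon_j$, $\epsilon_{j+2}$ and $\epsilon_{j+3}$. The other two sides $\epsilon_{j\pm1}$ share an endpoint with $\epsilon_j$, and $h$ takes them to diagonals. The same holds for $h^{-1}$, so $\delta=h^{-1}(\epsilon_{j+1})$ is a diagonal. Therefore $h(\Ef\cup\{\delta\})\subset\Ef\cup\Df$, and Lemma \ref{diag} gives
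\[
h(Z)=\bigl(h(\Ef\cup\{\delta\})\bigr)^\omega\subset Z.
\]
By (F2), $Z$ is invariant under $\Mod{S_{0,5}}$, and so $Z=\cc{S_{0,5}}$.

By (\ref{disj}) and (F1) we have $\epsilon_1=\langle\epsilon_3,\epsilon_4\rangle$. Hence $(X^\pm)^\omega$ contains $\Ef$ and a diagonal, and equals $Z$ by Lemma \ref{diag}. For the last assertion, (F2) lets us assume that $(\alpha,\beta)=(\epsilon_2,\epsilon_0)$, and then $X^\pm\subset\lk(\alpha)\cup\lk(\beta)$ by (\ref{disj}).
\end{proof}

\subsection{Proof of Lemma \ref{diag}}

By (\ref{disj}) and (F1),
\[
\delta_{i+1}^{\mp}=\langle\,\delta_i^{\pm},\ \epsilon_{i+1}\rangle .
\]
Since $5$ is odd, repeating the step $(i,\pm)\mapsto(i+1,\mp)$ runs through all ten diagonals. So $\Df\subset(\Ef\cup\{\delta\})^\omega$, and the lemma follows.\qed

\section{Exhaustion of $\cc{S}$ for all surfaces}\label{sec:general}

\subsection{Proof of Theorem \ref{A}}

For a pants decomposition $P$ and a curve $\alpha\in P$, set
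\[
\Ff_P(\alpha)=\lk(P\setminus\{\alpha\}).
\]
This is the set of curves, $\alpha$ among them, in the four-holed sphere or one-holed torus obtained by deleting $\alpha$ from $P$. We say that a set $Z$ \emph{covers} $P$ if $\Ff_P(\alpha)\subset Z$ for all $\alpha\in P$. In that case $P\subset Z$. Two distinct curves of $P$ are \emph{contiguous} if they lie on the boundary of a common pair of pants of $P$.

The next lemma translates Theorem \ref{sphere} to $S$. It is proved in Subsection \ref{sub:two}.

\begin{Lema}\label{two}
Let $\alpha,\beta\in P$ be distinct, and let $Q=P\setminus\{\alpha,\beta\}$.
\begin{enumerate}
\item[(a)] If $\alpha$ and $\beta$ are contiguous, five curves of $\Ff_P(\alpha)\cup\Ff_P(\beta)$ exhaust the graph $\lk(Q)$.
\item[(b)] Otherwise, $\lk(Q)=\Ff_P(\alpha)\cup\Ff_P(\beta)$.
\end{enumerate}
\end{Lema}

\begin{Prop}\label{spread}
If a saturated set $Z\subset\cc{S}$ covers one pants decomposition, then $Z=\cc{S}$.
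\end{Prop}

\begin{proof}
Suppose that $Z$ covers $P$. By Lemmas \ref{two} and \ref{local}, we have $\lk(P\setminus\{\alpha,\beta\})\subset Z$ for all distinct $\alpha,\beta\in P$. Let $P'$ be a pants decomposition obtained from $P$ by replacing a curve $\alpha$ with a curve $\alpha'$. Then $\Ff_{P'}(\alpha')=\Ff_P(\alpha)\subset Z$, and each other curve $\beta\in P'$ satisfies
\[
\Ff_{P'}(\beta)=\lk(P'\setminus\{\beta\})\subset\lk(P\setminus\{\alpha,\beta\})\subset Z.
\]
So $Z$ covers $P'$. By (F4) it covers every pants decomposition, and every curve belongs to one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Fix a pants decomposition $P$. Since $S$ is connected and $|P|\geq2$, each $\alpha\in P$ is contiguous to some $\beta\in P$. Choose one, and let $W_\alpha$ be the set of five curves given by Lemma \ref{two}(a). Define the finite set
\[
Y=P\cup\bigcup_{\alpha\in P}W_\alpha .
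\]
By Lemma \ref{local}, $Y^\omega$ contains $\lk(P\setminus\{\alpha,\beta\})$, and hence $\Ff_P(\alpha)$, for every $\alpha\in P$. Thus $Y^\omega$ covers $P$, and $Y^\omega=\cc{S}$ by Proposition \ref{spread}.
\end{proof}

\subsection{Proof of Lemma \ref{two}}\label{sub:two}

The vertices of $\lk(Q)$ are the curves in the components of $S\setminus Q$. The components containing neither $\alpha$ nor $\beta$ are pairs of pants, so they contribute none.

If $\alpha$ and $\beta$ are not contiguous, they lie in different components, whose curves form $\Ff_P(\alpha)$ and $\Ff_P(\beta)$. This gives (b).

If they are contiguous, they form a pants decomposition of a single component, which must be $S_{0,5}$ or $S_{1,2}$. By (F3), $\lk(Q)\cong\cc{S_{0,5}}$ in either case. Within the graph $\lk(Q)$, the vertices $\alpha$ and $\beta$ are adjacent, and their links are $\Ff_P(\beta)$ and $\Ff_P(\alpha)$ respectively. So (a) is the last assertion of Theorem \ref{sphere}.\qed

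\section{Rigid sets}\label{sec:rigid}

In this section $g\geq3$. We show that a small subset of $\X(S)$ exhausts $\cc{S}$.

\subsection{A subset of $\X(S)$}

Let $\Cf=\{\alpha_0^0,\dots,\alpha_0^n,\alpha_1,\dots,\alpha_{2g+1}\}$ be the set of chain curves of \cite{AL1,JHH1}. Here $\alpha_i$ meets $\alpha_{i+1}$ once for $1\leq i\leq 2g$, each $\alpha_0^j$ meets $\alpha_1$ and $\alpha_{2g+1}$ once, and all other pairs are disjoint. For $1\leq j\leq n$, the curves $\alpha_0^{j-1}$ and $\alpha_0^j$ bound a once-punctured annulus. Cutting along the $\alpha_0^j$ and $\alpha_2,\alpha_4,\dots,\alpha_{2g}$ leaves these $n$ annuli and two $(g+1)$-holed spheres: $S^+$, which borders $\alpha_0^0$, and $S^-$, which borders $\alpha_0^n$.

For $2\leq k\leq g-1$, let $\beta_k^\pm\subset S^\pm$ be the two boundary curves of a regular neighbourhood of $\alpha_2\cup\alpha_3\cup\dots\cup\alpha_{2k}$. If $n=0$, let $\gamma$ be either boundary curve of a regular neighbourhood of $\alpha_3\cup\alpha_4\cup\alpha_5$. Let $\Yf$ consist of $\Cf$, the curves $\beta_k^\pm$, and, if $n=0$, the curve $\gamma$.

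By the definitions in \cite{JHH1}, $\Yf$ lies in the principal set of that paper, which is $\Cf\cup\mathscr{B}$ for $n=0$ and $\Cf\cup\mathscr{B}_0$ for $n\geq1$. The principal set in turn lies in $\X(S)$.

\begin{Teo}\label{explicit}
The set $\Yf$ exhausts $\cc{S}$.
\end{Teo}

Put $Z=\Yf^\omega$, and consider the pants decomposition
\[
P=\{\alpha_0^0,\dots,\alpha_0^n\}\cup\{\alpha_2,\alpha_4,\dots,\alpha_{2g}\}\cup\{\beta_k^\pm:2\leq k\leq g-1\}\subset Z.
\]
Write $\beta_1^\pm=\alpha_2$, $\beta_g^+=\alpha_0^0$ and $\beta_g^-=\alpha_0^n$. The pairs of pants of $P$ are the $n$ punctured annuli and those bounded by $\beta_{k-1}^\pm,\alpha_{2k},\beta_k^\pm$ for $2\leq k\leq g$. None is glued to itself, so $\Ff_P(\alpha)$ is always the set of curves of a four-holed sphere $R_\alpha$.

A \emph{dual} of $\alpha\in P$ is a curve of $R_\alpha$ that meets $\alpha$ twice. Call $\alpha$ \emph{good} if $Z$ contains two duals of $\alpha$ that meet each other twice. We need two claims.

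\medskip
\noindent\textbf{Claim 1:} $Z$ contains a dual of every curve of $P$, and some curve of $P$ is good.

\smallskip
\noindent\textbf{Claim 2:} If $\alpha\in P$ is good and $\beta\in P$ shares exactly one pair of pants with $\alpha$, then $Z$ contains $\Ff_P(\alpha)\cup\Ff_P(\beta)$. In particular, $\beta$ is good.

\begin{proof}[\textbf{Proof of Theorems \ref{explicit} and \ref{B}}]
Suppose that two distinct curves of $P$ share two pairs of pants. As $P$ has more than two pairs of pants, some curve of $P$ joins one of these two to a third, and it shares exactly one pair of pants with each of the given curves. Since $S$ is connected, any two curves of $P$ are therefore joined by a sequence in which consecutive curves share exactly one pair of pants.

By the two claims, $Z$ covers $P$, so $Z=\cc{S}$ by Proposition \ref{spread}. Every set containing $\Yf$ then exhausts $\cc{S}$, including the principal sets of \cite{JHH1} and $\X(S)$.
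\end{proof}

\subsection{Proof of Claim 1}

The curves of $\Yf\setminus P$ meet those of $P$ as follows, each listed intersection being a single point.
\begin{center}
\begin{tabular}{l|l}
curve & curves of $P$ that it meets\\ \hline
$\alpha_1$ & $\alpha_2$, all $\beta_k^\pm$, all $\alpha_0^j$\\
$\alpha_{2k+1}$, $1\leq k\leq g-1$ & $\alpha_{2k}$, $\alpha_{2k+2}$, $\beta_k^\pm$\\
$\alpha_{2g+1}$ & $\alpha_{2g}$, all $\alpha_0^j$\\
$\gamma$ (if $n=0$) & $\alpha_2$, $\alpha_6$, $\beta_2^\pm$
\end{tabular}
\end{center}
Each $\alpha\in P$ is met by some $\eta$ in this table. As $\eta$ meets each curve of $P$ at most once, it passes through each pair of pants at most once. Hence $\eta\cap R_\alpha$ is a single arc, which joins two distinct holes and crosses $\alpha$ once. Exactly one curve of $R_\alpha$ misses this arc, namely the curve surrounding the arc and its two holes. That curve is a dual of $\alpha$, and it equals $\langle(P\setminus\{\alpha\})\cup\{\eta\}\rangle\in Z$.

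Two disjoint such arcs with exactly one hole in common give duals that meet twice. It remains to find two such arcs.
\begin{itemize}
\item If $n\geq1$, take $\alpha=\alpha_0^0$. The arcs of the disjoint curves $\alpha_1$ and $\alpha_{2g+1}$ join the hole $\alpha_0^1$ to $\beta_{g-1}^+$ and to $\alpha_{2g}$ respectively.
\item If $n=0$, take $\alpha=\beta_2^+$. The arcs of the disjoint curves $\gamma$ and $\alpha_5$ join the hole $\alpha_6$ to $\alpha_2$ and to $\alpha_4$ respectively.\qed
\end{itemize}

\subsection{Proof of Claim 2}

Let $\tau,\tau'\in Z$ be duals of $\alpha$ that meet twice, and let $\sigma\in Z$ be a dual of $\beta$, given by Claim 1. All these curves lie in a five-holed sphere component of the complement of $Q=P\setminus\{\alpha,\beta\}$. By (F2), we can identify this component with $S_{0,5}$ so that $\alpha=\epsilon_2$ and $\beta=\epsilon_0$. Then $\epsilon_3$ is a dual of $\alpha$, and $\epsilon_4$ is a dual of $\beta$.

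Label the curves of $R_\alpha$ by slopes, with $\alpha$ of slope $\infty$. The duals of $\alpha$ are the integer slopes, two of them meet twice exactly when they are consecutive, and the half-twist along $\alpha$ shifts them by one. This half-twist fixes $\alpha$, $\beta$ and all duals of $\beta$. The same holds with $\alpha$ and $\beta$ exchanged.

After changing the identification by powers of these two half-twists, we may thus assume that $\tau=\epsilon_3$ and $\sigma=\epsilon_4$. Then $\tau'$ is the image of $\epsilon_3$ under a left or right half-twist along $\epsilon_2$, so $\tau'$ is $\delta_0^+$ or $\delta_0^-$. Hence $Z$ contains $X^+$ or $X^-$. By Theorem \ref{sphere} and Lemma \ref{local}, $Z$ contains $\lk(Q)$, which contains $\Ff_P(\alpha)\cup\Ff_P(\beta)$.\qed

\begin{thebibliography}{99}

\bibitem{AL1} J. Aramayona and C. J. Leininger, \emph{Finite rigid sets in curve complexes}, J. Topol. Anal. 5 (2013), 183--203.

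\bibitem{AL2} J. Aramayona and C. J. Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. 282 (2016), 257--283.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Harvey} W. J. Harvey, \emph{Boundary structure of the modular group}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton University Press, 1981, 245--251.

\bibitem{Hatcher} A. Hatcher, \emph{Pants decompositions of surfaces}, arXiv:math/9906084.

\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{JHH1} J. Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, arXiv:1611.08010.

\bibitem{JHH2} J. Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, arXiv:1611.08328.

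\bibitem{JHH3} J. Hern\'andez Hern\'andez, \emph{Graph morphisms and exhaustion of curve graphs of low-genus surfaces}, arXiv:2307.15161.

\bibitem{HH} J. Hern\'andez Hern\'andez and C. E. Hidber, \emph{Exhaustion of $\mathcal{C}(N)$ via rigid expansions}, arXiv:2603.14736.

\bibitem{Ivanov} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices 1997, no. 14, 651--666.

\bibitem{Korkmaz} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{Luo} F. Luo, \emph{Automorphisms of the complex of curves}, Topology 39 (2000), 283--298; arXiv:math/9904020.

\end{thebibliography}

\end{document}
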